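\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D_V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\En}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diver}{div}

\title[The Coulomb Dean--Kawasaki equation]
{A Short Proof of Well-Posedness and Large Deviations for the
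Coulomb Dean--Kawasaki Equation in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ji recently proved that the Dean--Kawasaki equation on $\T^2$, with a
Coulomb interaction and noise of intensity $\eps$ cut off at frequency
$K$, is globally well posed below the critical mass, and that it obeys a
large deviation principle when $K\to\infty$ and $\eps K^4\to0$. We give a
short, self-contained proof of these results under the same hypotheses.
It has two ingredients. First, we evaluate the Keller--Segel free energy
at the density truncated from below at a fixed level, which reduces the
a priori bound to Gr\"onwall's inequality. Second, we apply It\^o's formula
to the difference of two logarithmically truncated solutions. The
resulting $L^1$ estimate gives uniqueness, existence and the small-noise
limit at once. The proof needs no doubling of variables, no iteration over
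entropy levels and no stochastic compactness argument.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The Dean--Kawasaki equation \cite{D96,K98} describes the density
fluctuations of diffusing particles by a conservative noise with
coefficient $\sqrt\rho$. A Coulomb interaction in dimension two adds a
scaling-critical drift to this non-Lipschitz noise. Ji \cite{Ji26}
established well-posedness and large deviations for this model in the whole
subcritical range of masses. Our purpose is to give a simpler proof.

We work on the unit torus $\T^2$ and include a control $g$ from the start:
\begin{equation}\label{eq:spde}
 \dd\rho=\bigl[\Delta\rho-\diver(\rho\,V*\rho)
 -\diver(\sqrt\rho\,P_Kg)\bigr]\dd t
 -\sqrt\eps\,\diver(\sqrt\rho\circ\dd W_K),\qquad \rho(0)=\rho_0 .
\end{equation}
The Dean--Kawasaki equation is the case $g=0$. Here $P_K$ projects onto the
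frequencies of modulus at most $K$, and $W_K=P_KW$ for a cylindrical Wiener
process $W$ on $L^2(\T^2;\R^2)$. The kernel is
\[
 V=a\nabla G+a'J\nabla G,\qquad
 a=\lambda_V\cos\alpha_V,\quad a'=\lambda_V\sin\alpha_V,
\]
where $\lambda_V\ge0$, $\alpha_V$ is any angle, $J$ is the rotation by
$\pi/2$, and $G$ is the mean-zero solution of $-\Delta G=\delta_0-1$.
With $H(r)=r\log r-r+1$, the entropy, Fisher information and dissipation
of a density are
\[
 \cH(\rho)=\int H(\rho),\qquad
 \cI(\rho)=4\|\nabla\sqrt\rho\|_2^2,\qquad
 \cD(\rho)=\|2\nabla\sqrt\rho-a\sqrt\rho\,\nabla G*\rho\|_2^2 .
\]
The last two are infinite unless $\sqrt\rho\in H^1$. Throughout,
$\rho_0\ge0$ is deterministic and
\begin{equation}\label{eq:sub}
 \cH(\rho_0)<\infty,\qquad M=\int\rho_0,\qquad \max\{a,0\}\,M<8\pi .
\end{equation}
The horizon $T$ is arbitrary and $Q_T=(0,T)\times\T^2$. Let $S_N$ be the
ball $\{\|g\|^2\le N\}$ of $L^2(Q_T;\R^2)$ with its compact metrizable weak
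topology, and let $\cA_N$ be the set of predictable controls that lie in
$S_N$ almost surely.

\subsection{Main results}

The following three statements are Theorem~1.1, Proposition~1.2 and
Theorem~1.3 of \cite{Ji26}.

\begin{theorem}[Well-posedness]\label{thm:wp}
Assume \eqref{eq:sub}, and let $\eps>0$ and $K\in\mathbb N$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For $g=0$, equation \eqref{eq:spde} has a pathwise unique stochastic
kinetic solution on the given stochastic basis. It is nonnegative, has
mass $M$, starts from $\rho_0$, and almost surely
\begin{equation}\label{eq:bounds}
 \sup_{t\le T}\cH(\rho(t))+\int_0^T\bigl(\cD(\rho)+\cI(\rho)\bigr)\dd t<\infty .
\end{equation}
\item The same holds for every $g\in\cA_N$. There is a Borel map
$\cG^{\eps,K}$ from the path space of $W_K$ to $L^1(Q_T)$ such that, for
every such $g$, the solution is
\[
 \rho^{\eps,K,g}=\cG^{\eps,K}\Bigl(W_K+\eps^{-1/2}\int_0^\cdot P_Kg\dd s\Bigr)
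 \quad\text{almost surely}.
\]
\item The quantity in \eqref{eq:bounds} is bounded in probability,
uniformly over $g\in\cA_N$ and over any set of parameters on which
$\eps(1+K)^4$ is bounded. In particular it is tight along the scaling
\eqref{eq:scaling} below.
\end{enumerate}
\end{theorem}

The rate function is defined through the skeleton equation
\begin{equation}\label{eq:skel}
 \partial_t\rho=\Delta\rho-\diver(\rho\,V*\rho)-\diver(\sqrt\rho\,g),
 \qquad\rho(0)=\rho_0 .
\end{equation}

\begin{proposition}[The skeleton]\label{prop:skel}
Assume \eqref{eq:sub}. For each $g\in L^2(Q_T;\R^2)$, equation
\eqref{eq:skel} has exactly one entropy solution $\rho[g]$, and this is also
its only renormalized kinetic solution. If $g_n\rightharpoonup g$ in $L^2$,
then $\rho[g_n]\to\rho[g]$ in $L^1(Q_T)$. In particular, the image of $S_N$
is compact in $L^1(Q_T)$.
\end{proposition}

\begin{theorem}[Large deviations]\label{thm:ldp}
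Assume \eqref{eq:sub}, and suppose that, as $\eps\to0$,
\begin{equation}\label{eq:scaling}
 K(\eps)\to\infty,\qquad \eps K(\eps)^4\to0 .
\end{equation}
Then $\rho^{\eps,K(\eps),0}$ satisfies the large deviation principle in
$L^1(Q_T)$, with speed $\eps^{-1}$ and good rate function
\[
 I_{\rho_0}(\rho)=\inf\bigl\{\tfrac12\|g\|_{L^2(Q_T)}^2:\rho[g]=\rho\bigr\},
 \qquad\inf\varnothing=\infty .
\]
This function has the dual form given in Proposition~\ref{prop:dual}.
\end{theorem}

\subsection{Related literature}

Fehrman and Gess developed the kinetic theory of the square-root noise in
\cite{FG24}, and the corresponding skeleton and large deviation theory in
\cite{FG23}. We use their cancellation between the Stratonovich correction
and the quadratic variation, and our treatment of the skeleton in
Section~\ref{sec:skel} follows their scheme. Kernels less singular than the
Coulomb kernel are treated in \cite{WWZ,WZ}. For the Coulomb kernel, Ji, Sun
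and Wu \cite{JSW26} obtained probabilistically weak solutions under a
smallness condition on the attraction, and a restricted large deviation
principle for a regularized coefficient. The exponential martingale bound
in Lemma~\ref{lem:convex} appears in their work for the entropy. The
free-energy route to the threshold $8\pi$ is classical for the
Keller--Segel equation \cite{BDP06}, as is the truncation argument of
Lemma~\ref{lem:basic}(ii) \cite{JL92}.

To our knowledge, \cite{Ji26} contains the only earlier proof of the three
statements. It relies on the comparison, construction and compactness
arguments of \cite{FG23,FG24,JSW26}. We owe to \cite{Ji26} the logarithmic
Coulomb estimate with its Osgood argument, the idea that the free energy
should be modified near vacuum, and the weighted bound on the kinetic
measure. The estimates of Section~\ref{sec:coulomb} are essentially taken
from there, and we reprove them. The moment and exponential tail bounds
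that \cite{Ji26} obtains along the way are not part of the three
statements; we neither need nor reprove them.

Comparing truncations of two solutions is the standard way to prove
uniqueness of renormalized solutions of parabolic equations
\cite{BM97,BMR01}. Sapountzoglou and Zimmermann \cite{SZ} developed that
theory for additive noise, with an It\^o formula close to
Lemma~\ref{lem:ito}. Our approximation of the absolute value is that of
Yamada and Watanabe \cite{YW71}. Constructions by $L^1$ stability occur in
\cite{DG20,SZ}, and $H^{-1}$ estimates for Dean--Kawasaki equations in
\cite{DKP24,Feh25}. Comparing a controlled equation with the skeleton driven
by the same random control is the method of Matoussi, Sabbagh and Zhang
\cite{MSZ21}.

\subsection{Organization and notation}

The proof differs from that of \cite{Ji26} in three places.

\emph{The a priori bound.} It\^o's formula for the free energy produces
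$-\int\log\rho$, which the entropy does not control. In \cite{Ji26} the
interaction energy is switched off below a level that must be exponentially
small in the current entropy. This requires a family of functionals, a
comparison of two chemical potentials, a separate estimate of the rotational
drift, and a concatenation over dyadic entropy levels. We insert
$u\approx\max\{\rho,\delta\}$, with $\delta$ fixed, into the unmodified free
energy. Truncation creates a source term supported in $\{\rho\le\delta\}$.
The mass alone bounds this source in $L^1$, and on its support the chemical
potential is at most a multiple of the free energy. Gr\"onwall's inequality
then closes the estimate.

\emph{The comparison.} If $|rS''(r)|\le2\kappa$, then $S(\rho)$ solves the
equation up to a measure of total variation $O(\kappa)$, and this measure
contains the entire kinetic defect. It\^o's formula can therefore be applied
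directly to $S(\rho_1)-S(\rho_2)$.

\emph{The limits.} All errors in the comparison are uniform on sets of
bounded energy. Hence the regularized solutions form a Cauchy sequence, and
the controlled solution is close to the skeleton. This replaces both
stochastic compactness arguments of \cite{Ji26}.

Section~\ref{sec:coulomb} contains the Coulomb estimates,
Section~\ref{sec:spde} the a priori bound, and Section~\ref{sec:skel} the
construction of skeleton solutions. Section~\ref{sec:comp} proves the
comparison and deduces Theorem~\ref{thm:wp} and
Proposition~\ref{prop:skel}. Section~\ref{sec:ldp} proves
Theorem~\ref{thm:ldp}. Appendix~\ref{app} gives an It\^o formula and solves
the regularized equation. Apart from textbook tools, we quote only the
Hardy--Littlewood--Sobolev and Moser--Trudinger inequalities, the
Aubin--Lions lemma, a continuity theorem for variational SPDEs, and the
Budhiraja--Dupuis criterion. Each is stated where it is used.

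Let $\phi$ range over $1$ and the functions $\sqrt2\cos(2\pi l\cdot x)$,
$\sqrt2\sin(2\pi l\cdot x)$, with one $l$ from each pair $\pm l$ in
$\mathbb Z^2$ such that $0<|l|\le K$. The sums $F_K=\sum\phi^2$ and
$N_K=\sum|\nabla\phi|^2$ are constants. Let $(e_k)$ list the orthonormal
vector fields $(\phi,0)$ and $(0,\phi)$, so that $W_K=\sum_ke_kB^k$ with
independent Brownian motions $B^k$. Since $\sum\phi\nabla\phi=0$,
\begin{equation}\label{eq:modes}
 \sum_k(y\cdot e_k+s\diver e_k)^2=F_K|y|^2+N_Ks^2
 \qquad(y\in\R^2,\ s\in\R).
\end{equation}
We put
\[
 \bar\eps=\eps(F_K+N_K)\le C\eps(1+K)^4,\qquad
 \En(\rho)=\sup_{t\le T}\cH(\rho(t))+\int_0^T\cI(\rho)\dd t .
\]
Let $\Pi_n$ be convolution with the product Fej\'er kernel of order $n$. It
has finite rank, preserves positivity and mass, has Fourier multipliers in
$[0,1]$, and decreases $\cH$. With $G_n=\Pi_nG$ and $V_n=\Pi_nV$, a density
of mass $M$ satisfies
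\begin{equation}\label{eq:div}
 \diver V*\rho=-a(\rho-M),\qquad \diver V_n*\rho=-a(\Pi_n\rho-M).
\end{equation}
An integral without limits is over $\T^2$, or over the whole domain of the
measure shown, and $\|\cdot\|_p$ is the norm of $L^p(\T^2)$. Constants $C$
may depend on $V,M,T,\cH(\rho_0),N$ and an upper bound for $\bar\eps$.
Subscripts indicate further dependence. The case $M=0$ is trivial, so we
assume $M>0$.

\section{Coulomb estimates and Osgood's inequality}\label{sec:coulomb}

We use the Hardy--Littlewood--Sobolev inequality with the explicit constant
of \cite[Theorem~4.3]{LL01}. Since $|\nabla G(x)|\le C/|x|$, it gives
\begin{equation}\label{eq:hls}
 \|\nabla G*z\|_{2/(1-2s)}\le Cs^{-1/2}\|z\|_{1/(1-s)},\qquad0<s\le\tfrac14 .
\end{equation}
The Moser--Trudinger inequality \cite{Fon93} states that
$\log\int e^\phi\le\frac1{16\pi}\|\nabla\phi\|_2^2+C$ for mean-zero
$\phi\in H^1(\T^2)$.

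\subsection{Bounds from mass, entropy and Fisher information}

\begin{lemma}\label{lem:basic}
Let $\rho\ge0$ have mass $M$, and let $\Pi$ be $\Pi_n$ or the identity.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\|\rho\|_2^2+\|\sqrt\rho\,\nabla G*\Pi\rho\|_2^2+\cD(\rho)
\le C(1+\cI(\rho))$.
\item If $\cH(\rho)\le L$ and $\tau>0$, then
$\|\rho\|_2^2\le\tau\cI(\rho+1)+C_{\tau,L}$ and
$\cI(\rho)\le2\cD(\rho)+C_L$.
\item If $0\le u\in L^2$ has mass $m>0$, then
$\|G*u\|_\infty\le\cH(u)+C$ and
$\frac12\langle u,G*u\rangle\le\frac m{8\pi}\cH(u)+Cm^2$.
\item If $y_n\to y$ and $z_n\to z$ in $L^1(Q_T)$, and both sequences are
bounded in $L^\infty(0,T;L^1)\cap L^2(Q_T)$, then $y_n\,V*z_n\to y\,V*z$ in
$L^1(Q_T)$. The same holds with convergence and boundedness in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Ladyzhenskaya's inequality
$\|\phi\|_4^4\le C\|\phi\|_2^2\|\phi\|_{H^1}^2$ with $\phi=\sqrt\rho$
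bounds the first term. By \eqref{eq:hls} with $s=1/4$, the second is at
most $C\|\rho\|_2\|\rho\|_{4/3}^2\le CM\|\rho\|_2^2$. The bound on $\cD$
follows.

(ii) For $R\ge e$ and $\phi=(\sqrt\rho-\sqrt R)_+$ we have
$\rho^2\le4R\rho+16\phi^4$, $\|\phi\|_2^2\le(L+M)/\log R$ and
$\|\nabla\phi\|_2^2\le\cI(\rho+1)$. Ladyzhenskaya's inequality with $R$
large gives the first claim. Expanding the square gives
$\cD(\rho)\ge\cI(\rho)-2a(\|\rho\|_2^2-M^2)$. The second claim follows,
because $\cI(\rho+1)\le\cI(\rho)$.

(iii) The first bound follows from $e^{|G|}\in L^1$ and Young's inequality
\begin{equation}\label{eq:young}
 rs\le H(r)+e^s\qquad(r\ge0,\ s\in\R).
\end{equation}
For the second, let $U=\langle u,G*u\rangle=\|\nabla G*u\|_2^2$ and
$\phi=8\pi G*u/m$. Jensen's and the Moser--Trudinger inequalities give
\[
 \frac{8\pi U}{m^2}=\int\frac um\,\phi
 \le\int\frac um\log\frac um+\log\int e^\phi
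 \le\frac{\cH(u)}m+\frac{4\pi U}{m^2}+C .
\]

(iv) For $y,z$ bounded in $L^\infty(0,T;L^1)$ and any $j$,
\[
 \|y\,V*z\|_{L^1(Q_T)}\le\|V-V_j\|_1\|y\|_{L^2(Q_T)}\|z\|_{L^2(Q_T)}
 +C\|V_j\|_\infty\min\{\|y\|_{L^1(Q_T)},\|z\|_{L^1(Q_T)}\}.
\]
Apply this to the pairs $(y_n-y,z_n)$ and $(y,z_n-z)$. Let $n\to\infty$,
then $j\to\infty$.
\end{proof}

\subsection{The logarithmic estimate}

Set $M_*=e(1+2M)$ and $\omega(r)=r\log(M_*/r)$, with $\omega(0)=0$.

\begin{lemma}\label{lem:log}
Let $\rho_1,\rho_2\ge0$ have mass $M$. Put $z=\rho_1-\rho_2$ and
$X=1+\cI(\rho_1)+\cI(\rho_2)$, and suppose $X<\infty$. Then
\[
 \int|\nabla\rho_2|\,|V*z|+|a|\int\rho_2|z|\le CX\,\omega(\|z\|_1).
\]
\end{lemma}

\begin{proof}
Let $p\ge4$ and $1/r=1/2-1/p$. The Hausdorff--Young and H\"older
inequalities, with the weight $(X+|l|^2)^{1/2}$ on $\mathbb Z^2$, give
\[
 \|\sqrt{\rho_2}\|_p\le CX^{1/2}
 \Bigl(\sum_{l\in\mathbb Z^2}(X+|l|^2)^{-r/2}\Bigr)^{1/r}
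 \le C\sqrt p\,X^{1/2-1/p}.
\]
For $0<s\le1/4$ it follows that
$\|\sqrt{\rho_2}\|_{1/s}\le Cs^{-1/2}X^{1/2-s}$ and
$\|\rho_2\|_{1/s}\le Cs^{-1}X^{1-s}$. By interpolation and
Lemma~\ref{lem:basic}(i), $\|z\|_{1/(1-s)}\le C\|z\|_1^{1-2s}X^s$. Write
$\nabla\rho_2=2\sqrt{\rho_2}\,\nabla\sqrt{\rho_2}$. H\"older's inequality
and \eqref{eq:hls} bound both integrals by $Cs^{-1}X\|z\|_1^{1-2s}$. If
$z\ne0$, take $s^{-1}=4\log(M_*/\|z\|_1)$, for which
$\|z\|_1^{-2s}\le e^{1/2}$.
\end{proof}

\subsection{Osgood's inequality}

\begin{lemma}\label{lem:osgood}
Let $d\colon[0,T]\to[0,2M]$ be measurable, $0\le X\in L^1(0,T)$ and
$\mathsf e>0$. If $d(t)\le\mathsf e+\int_0^tX\omega(d)\dd s$ for all $t$,
then $\sup d\le M_*(\mathsf e/M_*)^{\exp(-\int_0^TX)}$.
\end{lemma}

\begin{proof}
Let $y(t)=\mathsf e+\int_0^tX\omega(d)\dd s$. The function $\omega$
increases on $[0,M_*/e]$. While $y$ stays in this interval we have
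$y'\le X\omega(y)$, and integration gives the bound for $y$. If $y$ ever
lies outside it, the asserted bound is at least $M_*/e>2M$.
\end{proof}

\section{Stochastic solutions and the subcritical estimate}\label{sec:spde}

\subsection{Kinetic and renormalized formulations}

For a density with $\sqrt\rho\in L^2(0,T;H^1)$, the parabolic defect is the
measure
\[
 p_\rho=\delta_{\rho(x,t)}(\mathrm d\xi)\,|\nabla\rho|^2\dd x\dd t
 \quad\text{on }\T^2\times(0,\infty)\times[0,T].
\]
Note that $\int\xi^{-1}\dd p_\rho=\int_0^T\cI(\rho)\dd t$. We use the
solution class of \cite[Definition~3.1]{Ji26}.

\begin{definition}\label{def:kin}
Write $f=P_Kg$ and $b=V*\rho$. A \emph{stochastic kinetic solution} of
\eqref{eq:spde} is a nonnegative predictable process $\rho$ of mass $M$,
with paths in $C([0,T];L^1)$, for which there is a random Radon measure $q$
on $\T^2\times(0,\infty)\times[0,T]$ with the following properties.
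\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item Almost surely, $\sup_t\cH(\rho(t))+\int_0^T\cD(\rho)\dd t<\infty$.
By Lemma~\ref{lem:basic}, this is equivalent to $\En(\rho)<\infty$.
\item Almost surely $q\ge p_\rho$, and $t\mapsto\int_{s\le t}\psi\dd q$ is
predictable for each $\psi\in C_c^\infty(\T^2\times(0,\infty))$.
\item For every $m\in\mathbb N$,
$\E\,q(\T^2\times[R,R+1]\times[0,\tau_m])\to0$ as $R\to\infty$, where
\[
 \tau_m=T\wedge\inf\Bigl\{t:\sup_{s\le t}\cH(\rho(s))
 +\int_0^t\bigl(\cD(\rho)+\|g\|_2^2\bigr)\dd s>m\Bigr\}.
\]
\item For each $\psi$ as in (b), almost surely for all $t$,
\begin{equation}\label{eq:kin}
\begin{aligned}
 \int\!\!\int_{\rho_0}^{\rho(t)}\psi\dd\xi\dd x
 ={}&\int_0^t\!\!\int\Bigl[-\Bigl(1+\frac{\eps F_K}{8\rho}\Bigr)
 \nabla\rho\cdot(\nabla_x\psi)(x,\rho)
 +\frac{\eps N_K}2\rho\,(\partial_\xi\psi)(x,\rho)\Bigr]\\
 &+\int_0^t\!\!\int(\rho b+\sqrt\rho f)\cdot\nabla[\psi(x,\rho)]
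 -\int_{s\le t}\partial_\xi\psi\dd q\\
 &+\sqrt\eps\sum_k\int_0^t\!\!\int\sqrt\rho\,e_k\cdot\nabla[\psi(x,\rho)]\dd B^k .
\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

Let $\cB$ be the set of smooth functions on $[0,\infty)$ that are constant
near $0$ and affine near $\infty$. Let $\cB_c\subset\cB$ consist of those
that are constant near $\infty$. Put $A_\beta(r)=r\beta'(r)-\beta(r)$.
Sums of products $\varphi(x)\beta'(\xi)$ with $\beta\in\cB_c$ approximate
every $\psi$ in $C^1$, with supports in a fixed compact set. Thus (d) says
that, for each $\beta\in\cB_c$, the process $v=\beta(\rho)$ is a weak
solution, with initial value $\beta(\rho_0)$, of
\begin{equation}\label{eq:ren}
\begin{aligned}
 \dd v&=\diver\Bigl[\Bigl(1+\frac{\eps F_K}{8\rho}\Bigr)\nabla v-vb
 -\beta'(\rho)\sqrt\rho f\Bigr]\dd t+\dd\nu_\beta
 -\sqrt\eps\sum_k\beta'(\rho)\diver(\sqrt\rho\,e_k)\dd B^k,\\
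 \nu_\beta&=\Bigl[-A_\beta(\rho)\diver b
 +\beta''(\rho)\sqrt\rho\,\nabla\rho\cdot f
 +\frac{\eps N_K}2\rho\beta''(\rho)\Bigr]\dd x\dd t
 -\int_\xi\beta''(\xi)\,q(\mathrm d x\dd\xi\dd t).
\end{aligned}
\end{equation}
For $\beta\in\cB$ we also use the functions $L_\beta,\Sigma_\beta,
\Theta_\beta$ that vanish at $0$ and have derivatives $\beta'/r$,
$\beta'/(2\sqrt r)$ and $\sqrt r\beta''$, respectively. For a smooth field
$e$,
\begin{equation}\label{eq:prim}
 \frac{\nabla\beta(\rho)}\rho=\nabla L_\beta(\rho),\qquad
 \beta'(\rho)\diver(\sqrt\rho\,e)
 =\diver(\Sigma_\beta(\rho)e)+\Theta_\beta(\rho)\diver e .
\end{equation}

\subsection{The regularized equation and convex renormalizations}

Choose smooth functions $\sigma_n$ on $\R$ with
$0\le\sigma_n(r)\le\sqrt{r_+}$ and $\sigma_n(r)=\sqrt r$ for $r\ge1/n$.
For $\eps\ge0$, consider
\begin{equation}\label{eq:reg}
 \dd\rho=\diver\Bigl[\Bigl(1+\frac{\eps F_K}2\sigma_n'(\rho)^2\Bigr)\nabla\rho
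 -\rho\,V_n*\rho-\sigma_n(\rho)f\Bigr]\dd t
 -\sqrt\eps\sum_k\diver(\sigma_n(\rho)e_k)\dd B^k
\end{equation}
with $\rho(0)=\Pi_n\rho_0$.

\begin{proposition}\label{prop:reg}
Let $f$ be predictable, with $\int_0^T\|f\|_\infty^2\dd t$ bounded by a
deterministic constant. Then \eqref{eq:reg} has a nonnegative adapted
solution $\rho_n$ of mass $M$, with paths in
$C([0,T];L^2)\cap L^2(0,T;H^1)$. It is the limit in probability, in
$L^2(Q_T)$, of the Galerkin approximations \eqref{eq:gal}.
\end{proposition}

The proof is in Appendix~\ref{app}. Let $\beta\in C^2$ have bounded second
derivative. By It\^o's formula (Lemma~\ref{lem:ito}) and \eqref{eq:modes},
$\beta(\rho_n)$ satisfies \eqref{eq:ren} with $q=p_{\rho_n}$ and
$b=V_n*\rho_n$, and with $\sqrt\rho$, $1/(4\rho)$, $\rho\beta''$ replaced by
$\sigma_n$, $(\sigma_n')^2$, $\sigma_n^2\beta''$. Indeed, the It\^o term
$\frac12\eps F_K\beta''(\sigma_n')^2|\nabla\rho|^2$ is exactly what is needed
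to move $\beta'(\rho)$ inside the divergence in the correction. If $\beta'$
vanishes on $[0,1/n]$, the replacements change nothing.

Write $\sigma=\sqrt\rho$ for a kinetic solution and $\sigma=\sigma_n(\rho)$
for a regularized one, and let $D_t^\beta=\int_{s\le t}\beta''\dd q$.
Testing \eqref{eq:ren} with $1$ gives
\begin{equation}\label{eq:int}
\begin{aligned}
 \int\beta(\rho)\Big|_0^t+D^\beta_t
 ={}&\int_0^t\!\!\int\Bigl[-A_\beta(\rho)\diver b
 +\beta''(\rho)\sigma\nabla\rho\cdot f
 +\frac{\eps N_K}2\beta''(\rho)\sigma^2\Bigr]\\
 &+\sqrt\eps\sum_k\int_0^t\!\!\int\beta''(\rho)\sigma\nabla\rho\cdot e_k\dd B^k .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:convex}
Suppose that \eqref{eq:int} holds and $0\le r\beta''(r)\le1$. Then, for all
$t$,
\begin{equation}\label{eq:convex}
 \int\beta(\rho)\Big|_0^t+\frac12D_t^\beta
 \le\|f\|_{L^2(Q_T)}^2+\bar\eps T+Z_\beta
 -\int_0^t\!\!\int A_\beta(\rho)\diver b ,
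\end{equation}
where $\Pp(Z_\beta>z)\le e^{-z/(2\eps)}$ for $z>0$, and $Z_\beta=0$ if
$\eps=0$. In the last term, $A_\beta$ may be replaced by
$A_\beta-A_\beta(0)$, which takes its value at $r$ in $[0,r]$.
\end{lemma}

\begin{proof}
We have $\beta''\sigma^2\le1$ and $q\ge p_\rho$. Hence the control term is
at most $\frac14D_t^\beta+\|f\|_{L^2(Q_T)}^2$. By Bessel's inequality, the
local martingale $\cM$ in \eqref{eq:int} satisfies
$\langle\cM\rangle\le\eps D^\beta$. Take
$Z_\beta=\sup_t(\cM_t-\langle\cM\rangle_t/(4\eps))$ and use the exponential
martingale inequality. The last assertion follows from $\int\diver b=0$ and
$A_\beta'=r\beta''$.
\end{proof}

Fix an even $\vartheta\in C_c^\infty(-2,2)$ that equals $1$ on $[-1,1]$, is
nonincreasing on $[0,\infty)$, and satisfies $|\vartheta'|\le2$.

\begin{lemma}\label{lem:weight}
For a stochastic kinetic solution, $\int\xi^{-1}\dd q<\infty$ almost
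surely. This integral is bounded in probability over any family of
solutions for which $\bar\eps$ and $N$ are bounded and $\En(\rho)$ is
bounded in probability.
\end{lemma}

\begin{proof}
Let $\beta\in\cB$ vanish near $0$. Define $\beta_R\in\cB_c$ by
$\beta_R(0)=0$ and $\beta_R'(r)=\beta'(r)\vartheta(r/R)$. For large $R$,
$|\beta_R''-\beta''|\le C_\beta R^{-1}\mathbf 1_{[R,2R]}$. Almost surely
$\tau_m=T$ for large $m$, so (c) gives
$\int|\beta_R''-\beta''|\dd q\to0$ in probability. The other terms of
\eqref{eq:int} converge by dominated convergence, since
$|r\beta_R''|\le C_\beta$ and $\En(\rho)<\infty$. Thus \eqref{eq:int} holds
for $\beta$.

Now suppose that $0\le r\beta''\le1$. By mass conservation, we may subtract
from $\beta$ its tangent at $r=1$ in the endpoint terms. The result lies
between $0$ and $H$. Therefore \eqref{eq:convex} and \eqref{eq:div} give
\[
 \frac12\int\beta''\dd q\le\cH(\rho_0)+N+\bar\eps T+Z_\beta
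 +|a|\int_0^T(\|\rho\|_2^2+M^2)\dd t .
\]
The tail bound for $Z_\beta$ does not depend on $\beta$. Let
$\beta''\uparrow1/r$ and use Lemma~\ref{lem:basic}(i).
\end{proof}

\subsection{Logarithmic truncations}

For $0<\kappa\le1$, define $S=S_\kappa\in\cB_c$ by
\[
 S(0)=0,\qquad S'(r)=\vartheta(\kappa\log r),
 \qquad\text{and put}\qquad \zeta(r)=\sqrt r\,S'(r).
\]
For $q\ge p_\rho$, define
\[
 \Lambda(\rho,q,f)=1+\sup_t\cH(\rho(t))+\int\xi^{-1}\dd q+\|f\|_{L^2(Q_T)}^2 .
\]

\begin{lemma}\label{lem:trunc}
For $r,s\ge0$,
\begin{gather}
 |rS''(r)|\le2\kappa,\qquad|\Theta_S(r)|\le4\kappa\sqrt r,\qquad
 0\le r-S(r)\le\kappa(1+r+H(r)),\label{eq:S1}\\
 |\Sigma_S(r)-\Sigma_S(s)|+(\zeta(r)-\zeta(s))^2
 +S'(r)S'(s)\bigl(r^{-1/2}-s^{-1/2}\bigr)^2\le C_\kappa|S(r)-S(s)|.\label{eq:S2}
\end{gather}
If $b=V*\rho$, the measure $\nu_S$ in \eqref{eq:ren} has total variation at
most $C\kappa\Lambda(\rho,q,f)$.
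\end{lemma}

\begin{proof}
The first two bounds are immediate, and they also give
$|A_S(r)|\le2\kappa r$. The third follows from
$r-S(r)\le e^{-1/\kappa}+r\mathbf 1_{\{\log r>1/\kappa\}}$.

For \eqref{eq:S2}, note that $\Sigma_S'\le C_\kappa S'$ and
$|(\zeta^2)'|\le5S'$, and that
$(\zeta(r)-\zeta(s))^2\le|\zeta(r)^2-\zeta(s)^2|$. This treats the first two
terms. Since $S'$ is unimodal with values in $[0,1]$,
\[
 |S(r)-S(s)|\ge|r-s|\min\{S'(r),S'(s)\}\ge|r-s|\,S'(r)S'(s).
\]
This treats the third term, which vanishes unless
$r,s\in[e^{-2/\kappa},e^{2/\kappa}]$.

The four terms of $\nu_S$ are bounded by $2\kappa|a|\rho|\rho-M|$,
$4\kappa|\nabla\sqrt\rho||f|$, $\kappa\bar\eps$ and $2\kappa\xi^{-1}q$.
Lemma~\ref{lem:basic}(i) completes the proof.
\end{proof}

\subsection{The free energy of the truncated density}

\begin{proposition}\label{prop:apriori}
Assume \eqref{eq:sub}. There is $n_0$ such that $\En(\rho_n)$ is bounded in
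probability, uniformly over $n\ge n_0$, over $(\eps,K)$ with $\eps\ge0$ and
$\bar\eps$ bounded, and over the controls of Proposition~\ref{prop:reg} with
$\|f\|_{L^2(Q_T)}^2\le N$.
\end{proposition}

\begin{proof}
Write $\rho=\rho_n$ and $b=V_n*\rho$. Steps 1 and 2 are needed only when
$a>0$.

\emph{Step 1: the truncation.} Fix $\delta\in(0,1)$ with
$a(M+\delta)<8\pi$, and let $n\ge3/\delta$. Since $\log3>1$, there is
$h\in\cB$ such that
\[
 h'=0\ \text{ on }[0,\delta/3],\qquad h(r)=r\ \text{ for }r\ge\delta,
 \qquad0\le rh''(r)\le1 .
\]
Then $u=h(\rho)$ satisfies $u\ge\delta/3$ and $\rho\le u\le\rho+\delta$.
Moreover $|A_h|\le\delta$, and both $A_h$ and $h''$ vanish on
$[\delta,\infty)$. Since $\|\diver b\|_1\le2aM$, inequality
\eqref{eq:convex} gives $D_T^h\le C+2Z_h$. Hence the increasing process
\[
 \Gamma_t=\int_0^t\Bigl(1+\|f\|_2^2+\int h''(\rho)|\nabla\rho|^2\Bigr)\dd s
\]
is bounded in probability. The process $u$ satisfies \eqref{eq:ren}. Its
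source $\nu_h$ has a density $\mathsf s$, and
\begin{equation}\label{eq:source}
 \mathsf s=0\ \text{ on }\{\rho>\delta\},\qquad
 \|\mathsf s(t)\|_1\le C\,\Gamma_t' .
\end{equation}

\emph{Step 2: the entropy.} Put $c=G_n*u$ and $\mu=\log u-ac$. By
Lemma~\ref{lem:basic}(iii) and the choice of $\delta$, there are constants
$C_0,c_0>0$ such that
\[
 Y:=\cH(u)-\frac a2\langle u,G_n*u\rangle+C_0\ \ge\ 1+c_0\cH(u).
\]
The same lemma gives $\|c\|_\infty\le CY$. Also $Y_0\le C$.

We compute $\dd Y$. For the entropy, use \eqref{eq:int} with
$\beta=H\circ h$, whose second derivative is bounded. The interaction energy
is a quadratic function of finitely many Fourier coefficients of $u$. With
$z_k=h'(\rho)\diver(\sqrt\rho\,e_k)$, the result is
$\dd Y=(\mathrm I+\mathrm{II}+\mathrm{III})\dd t+\dd\cM$, where $\cM$ is a
continuous local martingale and
\begin{align*}
 \mathrm I&=-\int\nabla\mu\cdot\bigl(\nabla u-ub-h'(\rho)\sqrt\rho f\bigr),
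 \qquad \mathrm{II}=\int\mu\,\mathsf s,\\
 \mathrm{III}&=-\frac{\eps F_K}8\int\nabla\mu\cdot\frac{\nabla u}\rho
 +\frac\eps2\sum_k\Bigl(\int\frac{z_k^2}u-a\langle z_k,G_n*z_k\rangle\Bigr).
\end{align*}

For $\mathrm I$, write
$\nabla u-ub=u\nabla\mu-a'uJ\nabla c+u\,V_n*(u-\rho)$. The rotational part
contributes nothing, because
$\int u\nabla\mu\cdot J\nabla c=\int\nabla u\cdot J\nabla c=0$. Since
$|V_n*(u-\rho)|\le\delta\|V\|_1$ and $\rho\le u$,
\[
 \mathrm I\le-\int u|\nabla\mu|^2+\int\sqrt u\,|\nabla\mu|\,(C\sqrt u+|f|)
 \le C(1+\|f\|_2^2).
\]

On $\{\rho\le\delta\}$ we have $\delta/3\le u\le\delta$, so $|\mu|\le CY$
there. By \eqref{eq:source}, $\mathrm{II}\le CY\Gamma'$.

In $\mathrm{III}$, the terms $-a\langle z_k,G_n*z_k\rangle$ are nonpositive.
By \eqref{eq:modes},
$\sum_kz_k^2=F_K|\nabla u|^2/(4\rho)+N_K\rho h'(\rho)^2$. The two terms
containing $|\nabla u|^2/(u\rho)$ therefore cancel, and
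\[
 \mathrm{III}\le\frac{\eps N_K}2+\frac{a\eps F_K}8\int\nabla c\cdot\nabla L_h(\rho).
\]
Now $-\Delta c\le\Pi_nu$ and $0\le L_h(r)\le\log(1+3r/\delta)$. By
\eqref{eq:young}, the last integral is at most
$\int L_h(\rho)\Pi_nu\le\cH(u)+1+3M/\delta$. Thus $\mathrm{III}\le CY$.

We have shown that $\dd Y\le CY\dd\Gamma+\dd\cM$. So $Ye^{-C\Gamma}$ is a
nonnegative local supermartingale, and
\[
 \Pp\Bigl(\sup_{t\le T}Y_te^{-C\Gamma_t}>z\Bigr)\le Y_0/z .
\]
Since $\cH(\rho)\le\cH(u)+1$, Step 1 shows that $\sup_t\cH(\rho(t))$ is
bounded in probability.

\emph{Step 3: the Fisher information.} For $0<\ell\le1$, apply
\eqref{eq:convex} to $\beta(r)=H(r+\ell)$, for which
$D_t^\beta=\int_0^t\cI(\rho+\ell)\dd s<\infty$. By \eqref{eq:div},
\[
 \cH(\rho(t)+\ell)+\frac12\int_0^t\cI(\rho+\ell)\dd s
 \le C+Z_\beta+\max\{a,0\}\int_0^t\|\rho\|_2^2\dd s .
\]
If $a\le0$, this bounds $\En(\rho+\ell)$ in probability. If $a>0$,
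Lemma~\ref{lem:basic}(ii) bounds the last term by
$\frac14\int_0^t\cI(\rho+\ell)\dd s+C_L$ on the event
$\{\sup_t\cH(\rho(t))\le L\}$. By Step 2, we reach the same conclusion. The
bounds are uniform in $\ell$, and lower semicontinuity allows us to let
$\ell\to0$.
\end{proof}

\section{The skeleton equation: formulation and existence}\label{sec:skel}

\begin{definition}\label{def:skel}
Let $\mathcal C$ be the set of $\rho\ge0$ in $L^1(Q_T)$ that have mass $M$ at
almost every time, essentially bounded entropy, and
$\int_0^T\cI(\rho)\dd t<\infty$. For $\rho\in\mathcal C$ and
$\varphi\in C_c^\infty([0,T)\times\T^2)$, put
\[
 \mathscr L_\rho(\varphi)=-\int\rho_0\varphi(0)
 -\int_{Q_T}\bigl[\rho(\partial_t+\Delta)\varphi
 +\rho\,(V*\rho)\cdot\nabla\varphi\bigr].
\]
We call $\rho\in\mathcal C$ an \emph{entropy solution} of \eqref{eq:skel} if
$\mathscr L_\rho(\varphi)=\int_{Q_T}\sqrt\rho\,g\cdot\nabla\varphi$ for all
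such $\varphi$. We call it a \emph{renormalized kinetic solution} if
\eqref{eq:kin} holds with $\eps=0$, $f=g$ and $q=p_\rho$, for all $t$ outside
a null set.
\end{definition}

\begin{lemma}\label{lem:equiv}
The two notions coincide. A solution has a representative that is
continuous with values in distributions and satisfies $\En(\rho)<\infty$.
For this representative, \eqref{eq:ren} holds at every time, with $\eps=0$,
$f=g$ and $q=p_\rho$, for all $\beta\in\cB_c$.
\end{lemma}

\begin{proof}
An entropy solution satisfies $\partial_t\rho=\diver j$, where
$j=\sqrt\rho\,y$ and $y=2\nabla\sqrt\rho-\sqrt\rho\,V*\rho-g$. By
Lemma~\ref{lem:basic}(i), $y\in L^2(Q_T)$. This gives the continuous
representative, with $\rho(0)=\rho_0$. By uniform integrability and lower
semicontinuity, every $\rho(t)$ is a density obeying the entropy bound. For
$\rho^n=\Pi_n\rho$, the ordinary chain rule gives
\[
 \int\beta(\rho^n)\varphi\Big|_0^t=-\int_0^t\!\!\int\Pi_nj\cdot
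 \bigl(\beta'(\rho^n)\nabla\varphi+\beta''(\rho^n)\varphi\nabla\rho^n\bigr).
\]
By Cauchy--Schwarz, $|\Pi_nj|^2\le\rho^n\Pi_n|y|^2$ and
$|\nabla\rho^n|^2\le4\rho^n\Pi_n|\nabla\sqrt\rho|^2$. So the integrands are
dominated by $C_{\beta,\varphi}(1+\Pi_n|y|^2+\Pi_n|\nabla\sqrt\rho|^2)$,
which converges in $L^1(Q_T)$. They also converge in measure, and the limit
identity is \eqref{eq:ren}.

Conversely, take $\beta=S_\kappa$ in \eqref{eq:ren} and let $\kappa\to0$.
The source tends to zero by Lemma~\ref{lem:trunc}, and the other terms
converge by dominated convergence. The limit is the weak form of
\eqref{eq:skel}.
\end{proof}

\begin{proposition}\label{prop:closure}
Let $g_n\rightharpoonup g$ in $L^2(Q_T)$. Let $\rho_n$ be either entropy
solutions with controls $g_n$, or solutions of \eqref{eq:reg} with $\eps=0$
and $f=g_n$. If $\En(\rho_n)$ is bounded, then a subsequence converges in
$L^1(Q_T)$ to an entropy solution with control $g$. Consequently, under
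\eqref{eq:sub}, every $g\in S_N$ admits an entropy solution with
$\En(\rho)\le C$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(i), $\rho_n$ is bounded in $L^2(0,T;W^{1,1})$ and in
$L^2(Q_T)$, and its flux is bounded in $L^2(0,T;L^1)$. So $\partial_t\rho_n$
is bounded in $L^2(0,T;H^{-3})$. Since $W^{1,1}\Subset L^1\subset H^{-3}$,
the Aubin--Lions lemma \cite[Corollary~4]{Sim87} makes a sequence with these
bounds relatively compact in $L^2(0,T;L^1)$. Let $\rho$ be the limit of a
subsequence. Then $\sqrt{\rho_n}$ and $\sigma_n(\rho_n)$ converge to
$\sqrt\rho$ in $L^2(Q_T)$, so the control term converges. The Coulomb term
converges by Lemma~\ref{lem:basic}(iv), since $V_n*\rho_n=V*\Pi_n\rho_n$.
The bound on $\En$ passes to the limit by lower semicontinuity. For the last
claim, take $g_n=P_ng$ and use Proposition~\ref{prop:apriori} with $\eps=0$.
\end{proof}

\section{Comparison, uniqueness and construction}\label{sec:comp}

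\subsection{The comparison estimate}

\begin{proposition}\label{prop:comp}
For $i=1,2$ and $n\in\mathbb N$, let $\rho_{i,n}\ge0$ be progressively
measurable processes of mass $M$ with $\sqrt{\rho_{i,n}}\in L^2(0,T;H^1)$.
Suppose that, for each $\beta\in\cB_c$ and all large $n$, they satisfy
\eqref{eq:ren} at every time, with the same Brownian motions, with
$b=V*\rho_{i,n}$, and with data
$(q_{i,n},f_{i,n},\eps_{i,n},K_n)$ such that $q_{i,n}\ge p_{\rho_{i,n}}$.
Assume the following.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The variables $\Lambda(\rho_{i,n},q_{i,n},f_{i,n})$ are bounded in
probability, and the $L^1$ distance between the two initial data tends to
zero.
\item There are $f_n$, bounded in probability in $L^2(Q_T)$, such that, for
every $R$, $\mathbf 1_{\{\rho_{i,n}\le R\}}(f_{i,n}-f_n)\to0$ in $L^2(Q_T)$
in probability.
\item Either $\eps_{i,n}=\eps$ and $K_n=K$ do not depend on $i$ and $n$, or
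$\bar\eps_{i,n}\to0$ for $i=1,2$.
\end{enumerate}
Then $\sup_{t\le T}\|\rho_{1,n}(t)-\rho_{2,n}(t)\|_1\to0$ in probability.
\end{proposition}

\begin{proof}
We drop the index $n$. Put
\[
 \Lambda=\|f\|_{L^2(Q_T)}^2+\sum_i\Lambda(\rho_i,q_i,f_i),\qquad
 X=1+\cI(\rho_1)+\cI(\rho_2),\qquad d=\|\rho_1-\rho_2\|_1 ,
\]
so that $\int_0^TX\dd t\le C\Lambda$. Fix $\kappa,\gamma\in(0,1)$. We write
$o(1)$ for a random variable that tends to zero in probability as
$n\to\infty$ with $\kappa$ and $\gamma$ fixed. With $S=S_\kappa$, let
\[
 v_i=S(\rho_i),\qquad w=v_1-v_2,\qquad\zeta_i=\zeta(\rho_i),\qquad b_i=V*\rho_i .
\]
Since $\int_0^\gamma\dd r/r=\infty$, there is an even convex $\eta\in C^2$
with $\eta(0)=0$, $\eta'=1$ on $[\gamma,\infty)$, and
\begin{equation}\label{eq:yw}
 |r|\,\eta''(r)\le\gamma .
\end{equation}
Then $|\eta'|\le1$ and $|r|-\gamma\le\eta(r)\le|r|$. By \eqref{eq:S1},
$d(t)\le\int\eta(w(t))+\gamma+C\kappa\Lambda$.

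Apply Lemma~\ref{lem:ito} to $\int\eta(w)$. By Lemma~\ref{lem:trunc}, the two
sources contribute at most $C\kappa\Lambda$. Hence
\begin{equation}\label{eq:main}
\begin{aligned}
 d(t)\le{}&o(1)+\gamma+C\kappa\Lambda+\cM_t
 +\int_0^t\!\!\int\eta''(w)\,\nabla w\cdot(v_1b_1-v_2b_2)\\
 &+\int_0^t\!\!\int\eta''(w)\bigl[-|\nabla w|^2
 +\nabla w\cdot(\zeta_1f_1-\zeta_2f_2)+\mathcal N\bigr].
\end{aligned}
\end{equation}
Here $\cM$ is a continuous local martingale, and $\mathcal N$ collects the
two Stratonovich corrections and the quadratic variation. We estimate the
terms in turn.

\emph{Second-order terms.} Put $\alpha_i=\sqrt{\eps_i/\rho_i}$. By
\eqref{eq:modes},
\begin{align*}
 \mathcal N&=\frac{F_K}8\Bigl[|\alpha_1\nabla v_1-\alpha_2\nabla v_2|^2
 -\nabla w\cdot(\alpha_1^2\nabla v_1-\alpha_2^2\nabla v_2)\Bigr]
 +\frac{N_K}2(\sqrt{\eps_1}\zeta_1-\sqrt{\eps_2}\zeta_2)^2\\
 &=\frac{F_K}8(\alpha_1-\alpha_2)^2S'(\rho_1)S'(\rho_2)\,
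 \nabla\rho_1\cdot\nabla\rho_2
 +\frac{N_K}2(\sqrt{\eps_1}\zeta_1-\sqrt{\eps_2}\zeta_2)^2 .
\end{align*}
If $\eps_1=\eps_2$, then \eqref{eq:S2} gives
$|\mathcal N|\le C_\kappa|w|\,(1+|\nabla\sqrt{\rho_1}||\nabla\sqrt{\rho_2}|)$.
By \eqref{eq:yw}, the contribution of $\mathcal N$ is at most
$C_\kappa\gamma\Lambda$. In the other case of (iii), it is at most
$C_{\kappa,\gamma}(\bar\eps_1+\bar\eps_2)\Lambda=o(1)$.

\emph{Controls.} By Young's inequality, \eqref{eq:S2} and \eqref{eq:yw},
\begin{align*}
 \eta''(w)\bigl[-|\nabla w|^2+\nabla w\cdot(\zeta_1f_1-\zeta_2f_2)\bigr]
 &\le\eta''(w)\Bigl[(\zeta_1-\zeta_2)^2|f|^2+\sum_i\zeta_i^2|f_i-f|^2\Bigr]\\
 &\le C_\kappa\gamma|f|^2
 +C_{\kappa,\gamma}\sum_i\mathbf 1_{\{\rho_i\le e^{2/\kappa}\}}|f_i-f|^2 .
\end{align*}
By (ii), the contribution is at most $C_\kappa\gamma\Lambda+o(1)$.

\emph{Coulomb terms.} Write $v_1b_1-v_2b_2=wb_1+v_2(b_1-b_2)$. By
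\eqref{eq:yw}, the first part contributes at most
$\gamma\|\nabla w\|_2\|b_1\|_2\le C_\kappa\gamma X$ at each time. For the
second part, integrate by parts and use $|\nabla v_2|\le|\nabla\rho_2|$,
$v_2\le\rho_2$, \eqref{eq:div} and Lemma~\ref{lem:log}:
\[
 -\int\eta'(w)\diver\bigl(v_2(b_1-b_2)\bigr)
 \le\int|\nabla\rho_2||b_1-b_2|+|a|\int\rho_2|\rho_1-\rho_2|
 \le CX\omega(d).
\]

\emph{The martingale.} If $\eps_1=\eps_2=\eps$, then \eqref{eq:prim} shows
that the coefficient of $\dd B^k$ in $\cM$ is $\sqrt\eps$ times
\[
 \int\eta''(w)\bigl(\Sigma_S(\rho_1)-\Sigma_S(\rho_2)\bigr)\nabla w\cdot e_k
 -\int\eta'(w)\bigl(\Theta_S(\rho_1)-\Theta_S(\rho_2)\bigr)\diver e_k .
\]
For the first integral, use \eqref{eq:S2}, \eqref{eq:yw} and Bessel's
inequality. For the second, use \eqref{eq:S1} and \eqref{eq:modes}. This
gives $\langle\cM\rangle_T\le(C_\kappa\gamma^2+C\kappa^2)\Lambda$. In the
other case of (iii), $|\eta'|\le1$ and \eqref{eq:modes} give
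$\langle\cM\rangle_T\le C(\bar\eps_1+\bar\eps_2)\Lambda=o(1)$.

\emph{Conclusion.} Inequality \eqref{eq:main} now reads
\[
 d(t)\le\mathsf e+C\int_0^tX\omega(d)\dd s,\qquad
 \mathsf e=(C\kappa+C_\kappa\gamma)\Lambda+\sup_t|\cM_t|+|o(1)| .
\]
By Lemma~\ref{lem:osgood},
$\sup_td(t)\le M_*(\mathsf e/M_*)^{\exp(-C\Lambda)}$ when
$\mathsf e\le M_*$. The variable $\Lambda$ is bounded in probability. A
continuous local martingale is uniformly small in probability when its
bracket is small in probability. Hence $\mathsf e$ becomes arbitrarily small
in probability if we choose first $\kappa$ small, then $\gamma$ small, and
then $n$ large. Since $d$ does not depend on $\kappa$ or $\gamma$, the claim
follows.
\end{proof}

\subsection{Stochastic well-posedness and the solution map}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Let $g\in\cA_N$ and $f=P_Kg$.

\emph{Uniqueness.} By Lemma~\ref{lem:weight}, $\Lambda(\rho,q,f)<\infty$
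almost surely for every stochastic kinetic solution. Apply
Proposition~\ref{prop:comp} to two solutions, viewed as constant sequences.

\emph{Convergence of the approximations.} Fix $\beta\in\cB_c$. For large $n$,
the solution $\rho_n$ of \eqref{eq:reg} satisfies \eqref{eq:ren} with
$q=p_{\rho_n}$, with the exact drift $b=V*\rho_n$, and with the control
\[
 \tilde f_n=f+\sqrt{\rho_n}\,(V_n-V)*\rho_n .
\]
By Proposition~\ref{prop:apriori} and Lemma~\ref{lem:basic}(i),
$\Lambda(\rho_n,p_{\rho_n},\tilde f_n)$ is bounded in probability, and
\[
 \|\mathbf 1_{\{\rho_n\le R\}}(\tilde f_n-f)\|_{L^2(Q_T)}
 \le\sqrt R\,\|V_n-V\|_1\|\rho_n\|_{L^2(Q_T)}\to0
 \quad\text{in probability}.
\]
So Proposition~\ref{prop:comp} applies to any two subsequences of
$(\rho_n)$. Thus $(\rho_n)$ is Cauchy in probability in $C([0,T];L^1)$. Its
limit $\rho$ is nonnegative, adapted and continuous, has mass $M$, and starts
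from $\rho_0$. By lower semicontinuity,
$\Pp(\En(\rho)>z)\le\sup_{n\ge n_0}\Pp(\En(\rho_n)>z)$. Together with
Lemma~\ref{lem:basic}(i), this proves \eqref{eq:bounds}, property (a), and
part (iii) of the theorem.

\emph{The kinetic identity.} Let $\beta\in\cB$. Test the identity
\eqref{eq:ren} for $\rho_n$, now written with $b=V_n*\rho_n$ and control $f$,
with a smooth function $\varphi$. The control terms add up to
$-\beta'(\rho_n)\diver(\sqrt{\rho_n}f)$, and $f$ is smooth in space. By
\eqref{eq:prim}, all derivatives of $\rho_n$ can therefore be integrated by
parts, except in the term containing $p_{\rho_n}$. The remaining nonlinear
expressions are Lipschitz functions of $\rho_n$ and the two products
\[
 \beta(\rho_n)\,V*\Pi_n\rho_n,\qquad A_\beta(\rho_n)(\Pi_n\rho_n-M).
\]
The first product converges in $L^1(Q_T)$ by Lemma~\ref{lem:basic}(iv), and
the second because $A_\beta$ is bounded and continuous. Hence all terms other
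than the defect term converge in probability, uniformly in time. The
identity then forces
$t\mapsto\int_{s\le t}\varphi\beta''\dd p_{\rho_n}$ to converge in
probability in $C([0,T])$ as well.

Here $\beta''$ is an arbitrary element of $C_c^\infty(0,\infty)$. Choose a
countable family of products $\varphi\beta''$ with dense span on each compact
set of velocities. Pass to a subsequence along which these convergences, and
$\rho_n\to\rho$, hold almost surely. The measures $p_{\rho_n}$ are then
locally bounded and converge vaguely to a random Radon measure $q$. The
processes $\int_{s\le t}\psi\dd q$ are continuous and adapted, hence
predictable, and \eqref{eq:ren} holds for $(\rho,q)$ and every
$\beta\in\cB$. For continuous $\phi(x,t)\ge0$ and $\beta\in\cB_c$, weak lower
semicontinuity gives
\[
 \int\phi\,(\beta')^2\dd p_\rho=\int_{Q_T}\phi|\nabla\beta(\rho)|^2
 \le\lim_n\int_{Q_T}\phi|\nabla\beta(\rho_n)|^2=\int\phi\,(\beta')^2\dd q .
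\]
Thus $q\ge p_\rho$, and (b) and (d) hold.

\emph{High velocities.} For $R>2$, take $\beta\in\cB$ vanishing near $0$ with
$\mathbf 1_{[R,R+1]}\le\beta''\le\mathbf 1_{[R-1,R+2]}$. The functions
$\beta$, $A_\beta$, $r\beta''$ and $\Theta_\beta^2$ are nonnegative and at
most $9r\mathbf 1_{\{r\ge R-1\}}$. In \eqref{eq:int}, the control term equals
$-\int\Theta_\beta(\rho)\diver f$. The stochastic integrands equal
$-\sqrt\eps\int\Theta_\beta(\rho)\diver e_k$, so they are bounded. Stopping
at $\tau_m$ and taking expectations gives
\[
 \E\,q(\T^2\times[R,R+1]\times[0,\tau_m])
 \le9\int_{\{\rho_0\ge R-1\}}\rho_0
 +C\,\E\int_0^{\tau_m}\!\!\int_{\{\rho\ge R-1\}}(1+\rho^2+|\diver f|^2).
\]
By Lemma~\ref{lem:basic}, $\int_0^{\tau_m}\|\rho\|_2^2\dd t\le C_m$. Also
$\|\diver f\|_2\le C_K\|g\|_2$. Dominated convergence proves (c).

\emph{The solution map.} For $g=0$, the Galerkin approximation
\eqref{eq:gal} is a strong solution of a finite-dimensional equation. So it
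has the form $\cG_{n,j}(W_K)$ with $\cG_{n,j}$ Borel. As $j\to\infty$ and then
$n\to\infty$, these maps converge in Wiener measure to a Borel map
$\cG^{\eps,K}$ with values in $L^1(Q_T)$. For $g\in\cA_N$, Girsanov's theorem
makes $\widetilde W=W_K+\eps^{-1/2}\int_0^\cdot P_Kg\dd s$ a copy of $W_K$
under an equivalent measure. The controlled Galerkin equation is the
uncontrolled one driven by $\widetilde W$, so its solution is
$\cG_{n,j}(\widetilde W)$. Equivalent measures give the same convergence in
probability. The identity therefore survives both limits, which proves (ii).
\end{proof}

\subsection{Uniqueness and stability for the skeleton}

\begin{proof}[Proof of Proposition~\ref{prop:skel}]
Existence is contained in Proposition~\ref{prop:closure}, and
Lemma~\ref{lem:equiv} identifies the two notions of solution. That lemma also
allows us to apply Proposition~\ref{prop:comp} with $\eps=0$ to two
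solutions, which proves uniqueness. If $g_n\rightharpoonup g$, then
$\En(\rho[g_n])$ is bounded. By Proposition~\ref{prop:closure} and
uniqueness, every subsequence of $\rho[g_n]$ has a further subsequence that
converges to $\rho[g]$. Finally, a continuous image of $S_N$ is compact.
\end{proof}

\section{Controlled convergence and large deviations}\label{sec:ldp}

In this section $K=K(\eps)$ satisfies \eqref{eq:scaling}, so that
$\bar\eps\to0$.

\subsection{The small-noise limit}

\begin{theorem}\label{thm:conv}
For any $g^\eps\in\cA_N$,
\[
 \sup_{t\le T}\|\rho^{\eps,K,g^\eps}(t)-\rho[P_Kg^\eps](t)\|_1\to0
 \quad\text{in probability}.
\]
If $g^\eps$ converges in law to $g$ in $S_N$, then $\rho^{\eps,K,g^\eps}$
converges in law to $\rho[g]$ in $L^1(Q_T)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:skel}, the restriction of $\rho[g]$ to $[0,t]$ is a
continuous function of the restriction of $g$. Hence the weakly continuous
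process $\rho[P_Kg^\eps]$ is adapted, and so progressively measurable. By
Lemma~\ref{lem:equiv} it satisfies \eqref{eq:ren} with zero noise, and by
Proposition~\ref{prop:closure} its size $\Lambda$ is bounded. The size of
$\rho^{\eps,K,g^\eps}$ is bounded in probability, by
Theorem~\ref{thm:wp}(iii) and Lemma~\ref{lem:weight}. Both processes have the
control $P_Kg^\eps$. The first claim is thus Proposition~\ref{prop:comp}, in
the second case of (iii), along any sequence $\eps_n\to0$.

For $\phi\in L^2(Q_T;\R^2)$ we have
$|\langle P_Kg^\eps-g^\eps,\phi\rangle|\le\sqrt N\|P_K\phi-\phi\|\to0$. So
$P_Kg^\eps$ also converges in law to $g$ in $S_N$. The second claim follows
from the continuity of $g\mapsto\rho[g]$ on $S_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
We use the criterion of \cite[Theorem~4.4]{BD00} and
\cite[Theorem~6]{BDM08}. Let $\cG^\eps$ be Borel functions of the path of
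$W$, and let $\cG^0$ be a Borel function of $g\in L^2$, all with values in one
Polish space. Suppose that $\cG^0(S_N)$ is compact for every $N$. Suppose
also that $\cG^\eps(W+\eps^{-1/2}\int_0^\cdot g^\eps\dd s)$ converges in law
to $\cG^0(g)$ whenever $g^\eps\in\cA_N$ converges in law to $g$ in $S_N$.
Then $\cG^\eps(W)$ satisfies the Laplace principle, and hence the large
deviation principle, with speed $\eps^{-1}$ and good rate function
$\inf\{\frac12\|g\|^2:\cG^0(g)=\cdot\,\}$.

Take $\cG^\eps(W)=\cG^{\eps,K}(P_KW)$ and $\cG^0(g)=\rho[g]$. The first
hypothesis is in Proposition~\ref{prop:skel}. The second follows from
Theorems~\ref{thm:wp}(ii) and~\ref{thm:conv}.
\end{proof}

\subsection{The dual form of the rate function}

\begin{proposition}\label{prop:dual}
The rate function is infinite outside $\mathcal C$. For
$\rho\in\mathcal C$,
\[
 I_{\rho_0}(\rho)=\sup_{\varphi\in C_c^\infty([0,T)\times\T^2)}
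 \Bigl\{\mathscr L_\rho(\varphi)-\frac12\int_{Q_T}\rho|\nabla\varphi|^2\Bigr\}.
\]
When this is finite, the minimizing control is unique and lies in the
$L^2$ closure $\mathcal U$ of the fields $\sqrt\rho\,\nabla\varphi$.
\end{proposition}

\begin{proof}
We follow the Riesz argument of \cite{FG23,Ji26}. Every $\rho[g]$ lies in
$\mathcal C$. For $\rho\in\mathcal C$, uniqueness shows that $\rho=\rho[g]$
if and only if
$\mathscr L_\rho(\varphi)=\langle g,\sqrt\rho\,\nabla\varphi\rangle$ for all
$\varphi$. If such a $g$ exists, let $g_*$ be its orthogonal projection onto
$\mathcal U$. Then $g_*$ is the unique representing control of least norm,
and the supremum equals $\frac12\|g_*\|^2$. Conversely, suppose that the
supremum is finite. Scaling $\varphi$ shows that $\mathscr L_\rho(\varphi)$
is a bounded linear functional of $\sqrt\rho\,\nabla\varphi$. Riesz's theorem
then provides such a $g$.
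\end{proof}

\appendix
\section{It\^o's formula and the regularized equation}\label{app}

\subsection{It\^o's formula with a measure source}

\begin{lemma}\label{lem:ito}
Let $w$ be a progressively measurable $L^2$-valued process with paths in
$L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Suppose that, weakly in space and at
every time,
\[
 w(t)=w_0+\int_0^t\diver j\dd s+\nu([0,t])+\sum_k\int_0^tz_k\dd B^k .
\]
Here $j$ and $z_k$ are progressively measurable with paths in $L^2(Q_T)$, and
$\nu$ is almost surely a finite signed measure on $[0,T]\times\T^2$. Let
$\eta\in C^2(\R)$ have bounded second derivative. If $\nu=0$, then for smooth
$\varphi$, almost surely for all $t$,
\begin{align*}
 \int\bigl(\eta(w(t))-\eta(w_0)\bigr)\varphi
 ={}&\int_0^t\!\!\int\Bigl[-j\cdot\nabla(\eta'(w)\varphi)
 +\frac12\eta''(w)\varphi\sum_kz_k^2\Bigr]\\
 &+\sum_k\int_0^t\!\!\int\eta'(w)\varphi z_k\dd B^k .
\end{align*}
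For general $\nu$, if $\varphi=1$ and $|\eta'|\le1$, the two sides differ by
at most the total variation of $\nu$.
\end{lemma}

\begin{proof}
Apply the finite-dimensional It\^o formula to the semimartingale $\Pi_nw$. If
$\varphi=1$ and $|\eta'|\le1$, the contribution of $\Pi_n\nu$, including its
jumps, is at most the total variation of $\nu$. As $n\to\infty$, the
functions $\nabla\Pi_nw$, $\Pi_nj$ and $\Pi_nz_k$ converge in $L^2(Q_T)$.
Also $\eta''(\Pi_nw)$ converges boundedly in measure, and $\Pi_nw(t)$
converges in $L^2$ for each $t$, with a bound uniform in $t$. So the Lebesgue
integrals converge, and the stochastic integrals converge uniformly in
probability.
\end{proof}

\subsection{Galerkin approximation}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Fix $n$, and write $\sigma=\sigma_n$ and $\lambda(t)=1+\|f(t)\|_\infty^2$.
Constants may now depend on $n$, $K$, $\eps$ and the bound on
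$\int_0^T\lambda\dd t$. Let $\pi$ be the nearest-point projection onto the
disc of radius $M\|V_n\|_\infty$. Put
\begin{gather*}
 \Phi(r)=r+\frac{\eps F_K}2\int_0^r(\sigma')^2,\qquad
 \Psi(u)=u_+\,\pi(V_n*u)+\sigma(u)f,\\
 \mathsf A(u)=\Delta\Phi(u)-\diver\Psi(u),\qquad
 \mathsf B_k(u)=-\sqrt\eps\,\diver(\sigma(u)e_k).
\end{gather*}
For $j\ge2n$, the finite-dimensional equation
\begin{equation}\label{eq:gal}
 \dd u_j=P_j\mathsf A(u_j)\dd t+\sum_kP_j\mathsf B_k(u_j)\dd B^k,
 \qquad u_j(0)=\Pi_n\rho_0,
\end{equation}
has locally Lipschitz coefficients of linear growth. It therefore has a
unique global strong solution, whose mean is $M$. By \eqref{eq:modes},
\[
 2\langle\mathsf A(u),u\rangle+\sum_k\|\mathsf B_k(u)\|_2^2
 \le-\|\nabla u\|_2^2+C\lambda\|u\|_2^2 .
\]
It\^o's formula for $\exp(-(C+1)\int_0^t\lambda)\|u_j\|_2^2$ gives
\begin{equation}\label{eq:galbound}
 \sup_j\E\int_0^T\bigl(\|\nabla u_j\|_2^2+\lambda\|u_j\|_2^2\bigr)\dd t<\infty .
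\end{equation}

For mean-zero $w$, let $\|w\|_{-1}^2=\langle w,G*w\rangle$. Let $u$ and $v$
have the same mean, and put $w=u-v$. Since
$\|\partial_1y\|_{-1}^2+\|\partial_2y\|_{-1}^2\le\|y\|_2^2$, we have
\[
 \sum_k\|\mathsf B_k(u)-\mathsf B_k(v)\|_{-1}^2
 \le\eps F_K\|\sigma(u)-\sigma(v)\|_2^2
 \le2\langle\Phi(u)-\Phi(v),w\rangle-2\|w\|_2^2 .
\]
The last step is the Cauchy--Schwarz inequality
$(\int_v^u\sigma')^2\le(u-v)\int_v^u(\sigma')^2$. In addition,
$\|\Psi(u)-\Psi(v)\|_2\le C\sqrt\lambda\|w\|_2+C\|v\|_2\|w\|_{-1}$. Therefore
\[
 2\langle\mathsf A(u)-\mathsf A(v),G*w\rangle
 +\sum_k\|\mathsf B_k(u)-\mathsf B_k(v)\|_{-1}^2
 \le-\|w\|_2^2+C(\lambda+\|v\|_2)\|w\|_{-1}^2 .
\]
Apply this to $w=u_j-u_l$ with $j\le l$. The projections are orthogonal for
$\|\cdot\|_{-1}$, and $\|(P_l-P_j)y\|_{-1}\le j^{-1}\|y\|_2$. So the errors
caused by $P_j\ne P_l$ in It\^o's formula for $\|w\|_{-1}^2$ are at most
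\[
 \frac12\|w\|_2^2+Cj^{-2}\Bigl(\|\mathsf A(u_j)\|_{-1}^2
 +\sum_k\|\mathsf B_k(u_j)\|_2^2\Bigr).
\]
Inserting an exponential weight and using \eqref{eq:galbound}, we obtain
\[
 \E\int_0^T\exp\Bigl(-C\int_0^t(\lambda+\|u_l\|_2)\dd s\Bigr)
 \|u_j-u_l\|_2^2\dd t\le Cj^{-2}.
\]
Thus $(u_j)$ is Cauchy in probability in $L^2(Q_T)$. Its limit $u$ inherits
the bound \eqref{eq:galbound}. The maps $\Phi$, $\sigma$ and $\Psi$ are
continuous from $L^2(Q_T)$ to $L^2(Q_T)$, $L^2(Q_T)$ and $L^1(Q_T)$,
respectively. Hence $u$ satisfies
$\dd u=\mathsf A(u)\dd t+\sum_k\mathsf B_k(u)\dd B^k$ weakly, at almost every
time.

Now $u$, $\mathsf A(u)$ and $\mathsf B_k(u)$ are square integrable on
$\Omega\times(0,T)$ with values in $H^1$, $H^{-1}$ and $L^2$, respectively.
By \cite[Theorem~4.2.5]{LR15}, a process with these properties has a version
that is continuous in $L^2$ and satisfies the equation at every time.

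Finally, apply Lemma~\ref{lem:ito} with a convex $\eta$ that vanishes exactly
on $[0,\infty)$. Since $\Psi(u)$, $\sigma(u)$ and $\sigma'(u)$ vanish where
$u<0$, we get $\int\eta(u(t))\le0$. So $u\ge0$. Then
$|V_n*u|\le M\|V_n\|_\infty$, the projection $\pi$ has no effect, and
$\rho_n=u$ solves \eqref{eq:reg}.
\end{proof}

\end{document}
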